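\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem, fullpage, tikz-cd}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\HmFC}{\mathsf{H^*mFC}}
\newcommand{\Hs}{\mathrm{H}^*}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1:}\ }

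\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{construction}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}

\title{A maximum principle for higher Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Ferrer, Hungar, Penneys, and Sanford showed that forgetting the unitary structure of a 3-Hilbert space is a fully faithful operation.
We give a direct proof from Brouwer's fixed point theorem and a maximum principle for a partial trace operator, assuming no earlier unitarizability result.
We also recover the equivalence between 3-Hilbert spaces and $\Hs$-multifusion categories.
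\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the hierarchy of higher vector spaces built by higher idempotent completion \cite{GJF19}, the third level is the 3-category $3\Vect$ of finite semisimple 2-categories \cite{DR18}.
Its unitary counterpart $3\Hilb$ was introduced by Chen, Ferrer, Hungar, Penneys, and Sanford \cite{CFHPS24}, categorifying Baez's 2-Hilbert spaces \cite{Bae97}.
A 3-Hilbert space carries a dagger, a unitary adjoint functor (UAF) $\vee$, and a spherical weight $\Psi$.
The hom 2-category $\Fun^{\dag,\vee}(\fX\to\fY)$ in $3\Hilb$ consists of the UAF-preserving $\dag$-2-functors, the unitary transformations, and all modifications.

In this article, we compare it directly with the 2-category $\Fun(\fX\to\fY)$ of all linear 2-functors, pseudonatural transformations, and modifications.

\begin{thmalpha}\label{thm:A}
For every pre-3-Hilbert space $\fX$ and every 3-Hilbert space $\fY$, the forgetful 2-functor
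$\Fun^{\dag,\vee}(\fX\to\fY)\to\Fun(\fX\to\fY)$
is an equivalence.
\end{thmalpha}

Taking $\fX$ to be a 3-Hilbert space as well gives the headline result of \cite{CFHPS24}.

\begin{coralpha}[{\cite[Cor.~D]{CFHPS24}}]\label{cor:B}
Forgetting unitary structure defines a fully faithful 3-functor $3\Hilb\to3\Vect$.
\end{coralpha}

The proof in \cite{CFHPS24}, which is the only one we know of, first identifies $3\Hilb$ with the Morita 3-category $\HmFC$ of $\Hs$-multifusion categories.
That step uses two unitary completions with their universal properties, and traces on relative Deligne products.
D\'ecoppet's theorem \cite{Dec22} then reduces the claim to the unitarizability of bimodule categories and bimodule functors, which is obtained from \cite{CGGH23,Reu23} (see also \cite{GYZ24}) and from ladder categories.

Our proof of Theorem \ref{thm:A} uses none of this.
To a linear 2-functor $F$ with tensorator $J$ we attach a positive operator $R$: conjugate by $J$, then take a partial trace.
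Its eigenvectors obey a maximum principle (Lemma \ref{lem:Max}), by which they are determined by their values on identity 1-morphisms.
We apply this principle twice.
\begin{itemize}
\item
A normalized positive eigenvector $h$ satisfies $J^\dag h_{XY}J=h_X\otimes h_Y$, because both sides are eigenvectors in the variable $Y$ and they agree at $Y=1$.
So $h^{1/2}$ unitarizes $F$.
\item
A fixed point argument with the same operator unitarizes any transformation.
\end{itemize}
The failure of a $\dag$-2-functor to preserve the UAF is itself a transformation.
Unitarizing it tells us how to rescale the objects $F(a)$, and this finishes the proof.

The logic of \cite{CFHPS24} can now be reversed, so that the classification of functors between 3-Hilbert spaces follows from its linear version.

\begin{thmalpha}[{cf.~\cite[Thms.~B and C]{CFHPS24}}]\label{thm:C}
The 3-functor $\Mod^\dag\colon\HmFC\to3\Hilb$ is a unitary equivalence.
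The inclusions $\rmB\cC\to\Mod^\dag(\cC)$ preserve unitary adjoints and spherical weights, and every 3-Hilbert space is isometrically equivalent to some $\Mod^\dag(\cC)$.
\end{thmalpha}

Theorem \ref{thm:A} is proved in \S\ref{sec:Background}--\ref{sec:Unitarize}.
Module categories appear only in \S\ref{sec:Modules}, where we prove Theorem \ref{thm:C} and check that the forgetful functor lands in $3\Vect$; there we quote two purely algebraic facts.
We do not treat the description of $\Hs$-algebras in $\rmB2\Hilb$ from \cite[Thm.~E]{CFHPS24}, nor the weights on functor 2-categories constructed later in \cite{FHPW26}.

Several ideas below are borrowed.
The closest precedent is the proof by Carpi, Gaudio, Giorgetti, and Hillier that a rigid connected algebra is isomorphic to a Q-system \cite[Thm.~3.2]{CGGH23}; the idea of finding a unitary structure as a Perron--Frobenius eigenvector is theirs.
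When $F$ is the identity, $R$ is a Markov operator of the kind studied by Neshveyev and Yamashita \cite{NY17}, and the maximum principle says that a fusion category has trivial Poisson boundary.
The fixed point argument for transformations imitates the unitarization of uniformly bounded representations \cite{Dix50}.
What we add is the observation that the maximum principle survives a non-unitary $J$, and that it then yields all of Theorem \ref{thm:A}.

\section{Background}\label{sec:Background}

The definitions in this section are those of \cite{CFHPS24}.

\begin{nota}
We compose 1-morphisms from left to right, so $X\colon a\to b$ and $Y\colon b\to c$ give $XY\colon a\to c$, and we suppress associators and unitors.
For 2-morphisms, $\otimes$ is horizontal composition and juxtaposition is vertical composition.
A 2-functor $F$ has tensorators $J\colon F(X)F(Y)\to F(XY)$ and unitors $j\colon 1_{F(a)}\to F(1_a)$.
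It is a \emph{$\dag$-2-functor} if it preserves $\dag$ on 2-morphisms and $J,j$ are unitary.
Transformations are pseudonatural, and are \emph{unitary} if their naturality 2-isomorphisms are.
\end{nota}

\subsection{Pre-3-Hilbert spaces and standard dualities}

We consider $\Cs$-2-categories $\fX$ whose hom categories are finite semisimple and whose 1-morphisms have adjoints.
Each minimal projection $p$ in the commutative algebra $\End(1_a)$ cuts out a simple summand $1_p$ of $1_a$.
Two such projections $p,q$ lie in the same \emph{component} if $1_pX1_q\neq0$ for some $X$.
A finite set of objects \emph{generates} $\fX$ if it meets every component, and $\fX$ is a \emph{finite unitary 2-category} if such a set exists.

A \emph{UAF} is a choice of dualities $\ev_X\colon X^\vee X\to1_b$, $\coev_X\colon1_a\to XX^\vee$ for all $X\colon a\to b$, such that $\vee\colon\fX\to\fX^{1,2\text{-}\op}$ with its canonical tensorators is a $\dag$-2-functor \cite{Pen20}.

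\begin{defn}
A \emph{pre-3-Hilbert space} is a finite unitary 2-category with a UAF and a \emph{spherical weight}, i.e., faithful positive functionals $\Psi_a$ on $\End(1_a)$ such that
\begin{equation}\label{eq:Spherical}
\Psi_a\big(\coev_X^\dag(f\otimes\id)\coev_X\big)=\Psi_b\big(\ev_X(\id\otimes f)\ev_X^\dag\big)
\qquad\forall\,X\colon a\to b,\ f\in\End(X).
\end{equation}
The common value $\Tr(f)$ is a faithful positive trace on $\fX(a\to b)$.
\end{defn}

Any duality $(\overline X,\ e\colon\overline XX\to1_b,\ c\colon1_a\to X\overline X)$ has a \emph{comparison isomorphism} $\zeta\colon\overline X\to X^\vee$, determined by $e=\ev_X(\zeta\otimes\id)$.
We call the duality \emph{standard} if $\zeta$ is unitary.
A $\dag$-2-functor is \emph{UAF-preserving} if it takes standard dualities to standard dualities.
The following criterion goes back to \cite{LR97}.

\begin{lem}\label{lem:Standard}
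A duality is standard if and only if \eqref{eq:Spherical} holds with $e,c$ in place of $\ev_X,\coev_X$.
Hence daggers and nested composites of standard dualities are standard.
\end{lem}
\begin{proof}
Isomorphic 1-morphisms are unitarily isomorphic, so we may assume $\overline X=X^\vee$.
Then $\zeta=t^\vee$, $e=\ev_X(\id\otimes t)$, and $c=(t^{-1}\otimes\id)\coev_X$ for an invertible $t\in\End(X)$.
Condition \eqref{eq:Spherical} becomes $\Tr(f(t^\dag t)^{-1})=\Tr(ft^\dag t)$ for all $f$, which means $t^\dag t=\id$.
This condition passes to $(X,c^\dag,e^\dag)$ by taking mates, and to nested dualities by applying it to one strand at a time.
\end{proof}

\subsection{3-Hilbert spaces and rescaling}

An \emph{$\Hs$-monad} on $a$ is an algebra $(A,\mu,\iota)$ in $\fX(a\to a)$ such that $\mu^\dag$ is a bimodule map, $\mu\mu^\dag$ is invertible, and the self-duality $(A,\iota^\dag\mu,\mu^\dag\iota)$ is standard.
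For example, $XX^\vee$ is an $\Hs$-monad by Lemma \ref{lem:Standard}.
A \emph{splitting} of $A$ is a 1-morphism $X\colon a\to b$ with $\ev_X\ev_X^\dag$ invertible, together with a unitary algebra isomorphism $A\to XX^\vee$.
A \emph{Hilbert direct sum} of $a_1,a_2$ is an object $a$ with $I_k\colon a_k\to a$ such that $\coev_{I_k}$ is unitary, $\ev_{I_k}$ is an isometry, and $\sum_k\ev_{I_k}\ev_{I_k}^\dag=\id$.

\begin{defn}
A \emph{3-Hilbert space} is a pre-3-Hilbert space in which Hilbert direct sums exist and every $\Hs$-monad splits.
\end{defn}

Theorem \ref{thm:A} uses completeness only through the next lemma.

\begin{lem}\label{lem:Rescale}
Let $y$ be an object of a 3-Hilbert space, and let $s\in\End(1_y)$ be positive and invertible.
There is a 1-morphism $U\colon y\to y'$ such that the duality
\[
u:=\coev_Us^{-1}\colon1_y\to UU^\vee,\qquad v:=\ev_U(\id\otimes s\otimes\id)\colon U^\vee U\to1_{y'}
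\]
consists of unitaries.
\end{lem}
\begin{proof}
With $\mu=s^{-1}$ and $\iota=s$, the 1-morphism $1_y$ is an $\Hs$-monad.
Let $U$ split it.
The unitary algebra isomorphism $1_y\to UU^\vee$ carries $s$ to $\coev_U$, so it equals $u$.
The pair $u,v$ satisfies the zig-zag relations, so $\id_U\otimes v=u^\dag\otimes\id_U$ is unitary.
Since $1_{y'}$ is a summand of $U^\vee U$, the $\dag$-functor $\id_U\otimes-$ is faithful, and $v$ is unitary.
\end{proof}

\section{Unitarizing 2-functors and transformations}\label{sec:Unitarize}

In this section, we prove Theorem \ref{thm:A}.
Fix finite unitary 2-categories $\fX,\fY$ and a generating set $S$ for $\fX$.
For $b\in\fX$, let $\cG_b$ be a finite set of representatives for the simple 1-morphisms from $b$ to objects of $S$.

Let $F\colon\fX\to\fY$ be a linear 2-functor.
Each of its hom functors is isomorphic to a $\dag$-functor: keep its values on representative simples, and extend by orthogonal direct sums.
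We may and do assume that $F(f^\dag)=F(f)^\dag$ for all 2-morphisms $f$.
We do not assume that $J$ and $j$ are unitary.

\subsection{The transfer operator}

\begin{defn}
Let $a\in\fX$, and let $W$ be a 1-morphism of $\fY$ with target $F(a)$.
A \emph{$W$-form} $P$ is a natural family of self-adjoint elements $P_X\in\End(WF(X))$, indexed by all 1-morphisms $X$ with source $a$.
We order forms componentwise, and call $P$ \emph{definite} if every $P_X$ is positive and invertible.

For composable $X_1,\dots,X_n$, we write
\[
P_{X_1,\dots,X_n}:=(\id_W\otimes J^\dag)\,P_{X_1\cdots X_n}\,(\id_W\otimes J)\in\End(WF(X_1)\cdots F(X_n)),
\]
where $J$ is the iterated tensorator.
For $n=0$ this reads $P_\emptyset:=(\id\otimes j^\dag)P_{1_a}(\id\otimes j)\in\End(W)$.
The \emph{shift} of $P$ by $X$ is the $WF(X)$-form $P^X_Y:=P_{X,Y}$.
Note that $P^X_\emptyset=P_X$.
\end{defn}

\begin{construction}
Since $S$ generates, $1_b$ is a summand of $\bigoplus_{G\in\cG_b}GG^\vee$, so $1_{F(b)}$ is a summand of $\bigoplus_GF(G)F(G^\vee)$.
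Hence no nonzero projection in $\End(1_{F(b)})$ annihilates all the $F(G)$, and $N_b:=\sum_{G}\coev_{F(G)}^\dag\coev_{F(G)}$ is invertible.
The coevaluations $r_G:=\coev_{F(G)}N_b^{-1/2}$ define partial traces over a rightmost factor $F(G)$:
\[
\tr_G(f):=(\id\otimes r_G^\dag)(f\otimes\id_{F(G)^\vee})(\id\otimes r_G),
\qquad\qquad
\sum_{G\in\cG_b}\tr_G(\id)=\id.
\]
The \emph{transfer operator} on $W$-forms is
\[
(RP)_X:=\sum_{G\in\cG_b}\tr_G(P_{X,G})\qquad\qquad\forall\,X\colon a\to b.
\]
\end{construction}

\begin{facts}
The operator $R$ has the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R:Finite}
It preserves order, and $RP$ depends only on the $P_X$ with $X$ ending in $S$.
By semisimplicity, these amount to the finitely many $P_G$ with $G\in\cG_a$, which may be prescribed freely.
If these $P_G$ are positive, then $RP\geq0$.
\item\label{R:Shift}
It commutes with shifts, as $R(P^X)_Y$ and $(RP)_{X,Y}$ both equal $\sum_G\tr_G(P_{X,Y,G})$.
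\item\label{R:Kernel}
Suppose $P_G\geq0$ for all $G\in\cG_a$, and $\xi$ is a 2-morphism into $WF(X)$.
Then $(RP)_X\xi=0$ if and only if $P_{X,Z}(\xi\otimes\id)=0$ for all $Z$ ending in $S$.
Indeed, $\xi^\dag(RP)_X\xi=\sum_Gw_G^\dag w_G$ with $w_G=(P_{X,G}^{1/2}\otimes\id)(\xi\otimes r_G)$.
By the zig-zag relation, $w_G=0$ if and only if $P_{X,G}(\xi\otimes\id)=0$, and each $Z$ is a direct sum of $G$'s.
\end{enumerate}
\end{facts}

\begin{lem}\label{lem:Strict}
Suppose $P\geq0$ and $RP=\lambda P$ with $\lambda>0$.
If $P_\emptyset=0$, then $P=0$.
If $P_\emptyset$ is invertible, then $P$ is definite.
\end{lem}
\begin{proof}
We first show that for every $Y$ composable with $X$,
\begin{equation}\label{eq:Propagate}
P_X\xi=0\quad\Longrightarrow\quad P_{X,Y}(\xi\otimes\id)=0.
\end{equation}
If $Z$ ends in $S$, then so does $YZ$, and \ref{R:Kernel} gives $P_{X,Y,Z}(\xi\otimes\id\otimes\id)=0$.
By \ref{R:Shift}, $RP^X=\lambda P^X$, so the converse direction of \ref{R:Kernel} for $P^X$ gives \eqref{eq:Propagate}.

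Taking $X=1_a$ and $\xi=\id$ proves the first claim.
For the second, suppose $P_X\xi=0$ and take $Y=X^\vee$.
Naturality of $P$ with respect to $\coev_X^\dag\colon XX^\vee\to1_a$ gives
\[
P_\emptyset(\id_W\otimes e)(\xi\otimes\id)=0,
\qquad\text{where}\qquad
e:=j^{-1}F(\coev_X^\dag)J\colon F(X)F(X^\vee)\to1_{F(a)}.
\]
As $P_\emptyset$ is invertible and $e$ is the evaluation of a duality, $\xi=0$.
Thus $P_X$ is invertible.
\end{proof}

\begin{lem}[Maximum principle]\label{lem:Max}
Let $P,Q$ be $W$-forms with $RP=\lambda P$ and $RQ=\lambda Q$, where $\lambda>0$ and $Q$ is definite.
If $P_\emptyset=0$, then $P=0$.
\end{lem}
\begin{proof}
Let $t\geq0$ be least such that $P_G+tQ_G\geq0$ for the finitely many $G\in\cG_a$.
By \ref{R:Finite}, $P+tQ=\lambda^{-1}R(P+tQ)\geq0$.
If $t>0$, then $(P+tQ)_\emptyset=tQ_\emptyset$ is invertible, so $P+tQ$ is definite by Lemma \ref{lem:Strict}, and $t$ could be decreased.
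Hence $P\geq0$, and Lemma \ref{lem:Strict} gives $P=0$.
\end{proof}

\subsection{2-functors}

\begin{prop}\label{prop:Functors}
Every linear 2-functor $F\colon\fX\to\fY$ is equivalent to a $\dag$-2-functor.
\end{prop}
\begin{proof}
We find positive invertible $h_X\in\End(F(X))$, natural in $X$, such that
\begin{equation}\label{eq:Multiplicative}
J^\dag h_{XY}J=h_X\otimes h_Y\qquad\text{and}\qquad j^\dag h_{1_a}j=\id.
\end{equation}
This suffices, since transporting $J,j$ along $h^{1/2}$ gives the unitaries $h_{XY}^{1/2}J(h_X^{-1/2}\otimes h_Y^{-1/2})$ and $h_{1_a}^{1/2}j$.

\step1 \emph{Construction of $h$.}
Fix $a\in\fX$ and a minimal projection $p\in\End(1_{F(a)})$.
By \ref{R:Finite}, $R$ acts on the positive cone of the nonzero finite dimensional $\Cs$-algebra $\bigoplus_{G\in\cG_a}\End(1_pF(G))$.
It kills no nonzero element of this cone, by \ref{R:Kernel} with $Z$ an identity.
Brouwer's theorem, applied to the map induced by $R$ on a compact base of the cone, gives an eigenvector $P$ in the cone with eigenvalue $\lambda_p>0$.
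It extends to the $1_p$-form $h^p:=\lambda_p^{-1}RP\geq0$, and $Rh^p=\lambda_ph^p$.
By Lemma \ref{lem:Strict}, $h^p_\emptyset\in\End(1_p)=\mathbb C$ is nonzero, and so $h^p$ is definite.
Normalize $h^p_\emptyset=1$, and set $h_X:=\bigoplus_ph^p_X$ on $F(X)=\bigoplus_p1_pF(X)$.
The second equation in \eqref{eq:Multiplicative} holds.

For the first, fix $p$ and $X\colon a\to b$.
We must show that the two definite $1_pF(X)$-forms
\[
P_Y:=h^p_{X,Y}\qquad\text{and}\qquad Q_Y:=h^p_X\otimes h_Y
\]
are equal.
We have $P_\emptyset=h^p_X=Q_\emptyset$, and $RP=\lambda_pP$ by \ref{R:Shift}.

\step2 \emph{$Q$ also has eigenvalue $\lambda_p$.}
Write $Q=\sum_qQ^q$, where $q$ runs over the minimal projections of $\End(1_{F(b)})$ and $Q^q_Y:=h_X^p\otimes h^q_Y$.
Then $RQ^q=\lambda_qQ^q$.
Choose $C>0$ with $C^{-1}P_G\leq Q_G\leq CP_G$ for all $G\in\cG_b$.
Applying $(\lambda_p^{-1}R)^n$ gives
\[
C^{-1}P_G\leq\sum_q(\lambda_q/\lambda_p)^n\,Q^q_G\leq CP_G\qquad\qquad\forall\,n\geq0,\ G\in\cG_b.
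\]
The $Q^q_G$ have orthogonal supports and $P_G$ is invertible.
So for each $q$, either $\lambda_q=\lambda_p$, or $Q^q$ vanishes on $\cG_b$ and hence $Q^q=\lambda_q^{-1}RQ^q=0$.
Thus $RQ=\lambda_pQ$, and Lemma \ref{lem:Max} applied to $P-Q$ gives $P=Q$.
\end{proof}

\subsection{Transformations}

\begin{prop}\label{prop:Transformations}
Let $F',F\colon\fX\to\fY$ be $\dag$-2-functors, and let $\sigma\colon F'\Rightarrow F$ be a transformation, with naturality isomorphisms $\sigma_X\colon\sigma_aF(X)\to F'(X)\sigma_b$ for $X\colon a\to b$.
There are positive invertible $s_a\in\End(\sigma_a)$ such that every $(\id\otimes s_b)\sigma_X(s_a^{-1}\otimes\id)$ is unitary.
In other words, $s$ is an invertible modification from $\sigma$ to a unitary transformation.
\end{prop}
\begin{proof}
For a family $k$ of self-adjoint $k_b\in\End(\sigma_b)$, define $\sigma_a$-forms $P(k)$ and a new family $Tk$ by
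\[
P(k)_X:=\sigma_X^\dag(\id\otimes k_b)\sigma_X,
\qquad\qquad
(Tk)_b:=\sum_{G\in\cG_b}\tr_G(P(k)_G).
\]
Note that $Tk$ depends only on $(k_g)_{g\in S}$.
Since $J'$ and $j'$ are unitary, the axioms for $\sigma$ give
\[
P(k)_\emptyset=k_a
\qquad\text{and}\qquad
P(k)_{X,G}=(\sigma_X^\dag\otimes\id)(\id\otimes P(k)_G)(\sigma_X\otimes\id),
\]
and therefore $RP(k)=P(Tk)$.
Since $J$ is unitary, $R$ fixes every form of the shape $f\otimes\id_{F(X)}$.

There are finitely many simple 1-morphisms between objects of $S$, so for large $C$ the set
\[
\Omega:=\big\{(k_g)_{g\in S}\ \big|\ C^{-1}\leq P(k)_X\leq C\text{ for all $X$ between objects of $S$}\big\}
\]
contains $k=\id$.
It is closed and convex.
Taking $X=1_g$ shows $C^{-1}\leq k_g\leq C$ on $\Omega$, so $\Omega$ is compact.
It is $T$-invariant, because $R$ preserves order and fixes $\id$.
Let $k\in\Omega$ be a fixed point of $T$, and extend it to all objects by $k_b:=(Tk)_b$.
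Each $k_b$ is positive and invertible, since each $P(k)_G$ is.

Now $P(k)-k_a\otimes\id$ is fixed by $R$ and vanishes at $\emptyset$.
Lemma \ref{lem:Max} with $Q=\id$ gives $\sigma_X^\dag(\id\otimes k_b)\sigma_X=k_a\otimes\id$.
Take $s:=k^{1/2}$.
\end{proof}

\subsection{Unitary adjoints}

\begin{prop}\label{prop:UAF}
If $\fX$ is a pre-3-Hilbert space and $\fY$ is a 3-Hilbert space, then every $\dag$-2-functor $F\colon\fX\to\fY$ is equivalent to a UAF-preserving one.
\end{prop}
\begin{proof}
Let $\zeta_X\colon F(X^\vee)\to F(X)^\vee$ be the comparison isomorphism for the evaluation $e_X:=j^\dag F(\ev_X)J$.
By uniqueness of adjoints, $\zeta$ is natural and compatible with tensorators and unitors.
It is thus a transformation, with identity 1-morphism components, between the $\dag$-2-functors $F(-^\vee)$ and $F(-)^\vee$ from $\fX$ to $\fY^{1,2\text{-}\op}$.
Proposition \ref{prop:Transformations} gives positive invertible $s_a\in\End(1_{F(a)})$ such that
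\[
\zeta'_X:=s_b\otimes\zeta_X\otimes s_a^{-1}\quad\text{is unitary for all }X\colon a\to b.
\]
Let $(U_a,u_a,v_a)$ be the unitary adjoint equivalence obtained from $s_a$ by Lemma \ref{lem:Rescale}.
Conjugating $F$ by these gives an equivalent $\dag$-2-functor $F'(X):=U_a^\vee F(X)U_b$, whose tensorator is built from $u^\dag$ and $J$, and whose unitor is built from $v^\dag$ and $j$.
The image of $\ev_X$ under $F'$ is
\[
v_b\,(\id\otimes e_X\otimes\id)(\id\otimes u_a^\dag\otimes\id)\colon
U_b^\vee F(X^\vee)U_a\;U_a^\vee F(X)U_b\longrightarrow1_{F'(b)}.
\]
Substituting the formulas for $u_a$ and $v_b$, and $e_X=\ev_{F(X)}(\zeta_X\otimes\id)$, this equals
\[
\ev_{U_b}(\id\otimes\ev_{F(X)}\otimes\id)(\id\otimes\coev_{U_a}^\dag\otimes\id)\,(\id_{U_b^\vee}\otimes\zeta'_X\otimes\id).
\]
The first three factors form a standard evaluation by Lemma \ref{lem:Standard}, and the last is a unitary on $F'(X^\vee)$.
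So $F'$ is UAF-preserving.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The forgetful 2-functor is essentially surjective by Propositions \ref{prop:Functors} and \ref{prop:UAF}.
It is essentially surjective on hom categories by Proposition \ref{prop:Transformations}.
It is bijective on 2-morphisms, as these are all modifications on both sides.\footnote{Requiring uniformly bounded modifications changes nothing.
If $m\colon\sigma\Rrightarrow\tau$ with $\sigma,\tau$ unitary, then $m_b\otimes\id_{F(G)}=\tau_G^\dag(\id\otimes m_g)\sigma_G$ for $G\colon b\to g$, and applying $\sum_G\tr_G$ gives $\|m_b\|\leq\max_{g\in S}\|m_g\|$.}
\end{proof}

\section{The 3-category of 3-Hilbert spaces}\label{sec:Modules}

In this section, we deduce Corollary \ref{cor:B} and Theorem \ref{thm:C}.
The structure on $\Mod^\dag(\cC)$ is that of \cite{CFHPS24}, and we verify what we need of it.
Like the classification given there, ours is a unitary form of Ostrik's argument \cite{Ost03}.
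We run it through a representable functor, which avoids constructing any completion; compare the unitary Yoneda lemma of \cite{FHPW26}.

\subsection{Module categories form a 3-Hilbert space}

An \emph{$\Hs$-multifusion category} is a unitary multifusion category $\cC$ with a pre-3-Hilbert space structure on its delooping $\rmB\cC$.
A \emph{2-Hilbert space} is a finite semisimple $\Cs$-category with a faithful positive trace.
Its hom spaces have inner products $\Tr(f^\dag f')$, and we set $d_m:=\Tr(\id_m)$.
An adjunction between 2-Hilbert spaces is \emph{unitary} if its bijections of hom spaces are unitary \cite{HPT24}.

The objects of $\Mod^\dag(\cC)$ are the 2-Hilbert spaces with a unitary left $\cC$-action taking standard dualities to unitary adjunctions; this says exactly that the trace is a module trace.
The 1-morphisms are unitary module functors, composed from left to right, and the 2-morphisms are module transformations.
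In particular, $2\Hilb=\Mod^\dag(\Hilb)$.

A 1-morphism $K\colon\cM\to\cN$ has a unitary adjoint $K^\vee$, where $K^\vee n$ represents the $\dag$-functor $\cN(K-\to n)$.
The module structure of $K^\vee$ is unitary, since it is induced by the unitaries
\[
\cM(m\to K^\vee(c\rhd n))\cong\cN(c^\vee\rhd Km\to n)\cong\cN(K(c^\vee\rhd m)\to n)\cong\cM(m\to c\rhd K^\vee n).
\]
Unitary adjunctions compose, and taking mates under them commutes with $\dag$, so $\vee$ is a UAF.

\begin{construction}\label{con:H}
Let $g$ be an object of a pre-3-Hilbert space $\fX$, and let $\cC:=\fX(g\to g)$.
By \eqref{eq:Spherical}, traces may be computed by closing up on either side.
Hence bending an outermost strand along a standard duality gives unitaries
\[
\Hom(cV\to V')\cong\Hom(V\to c^\vee V'),
\qquad
\Hom(VX\to V')\cong\Hom(V\to V'X^\vee).
\]
By the first, $H(b):=\fX(g\to b)$ is an object of $\Mod^\dag(\cC)$.
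By the second, the $\dag$-2-functor $H:=\fX(g\to-)\colon\fX\to\Mod^\dag(\cC)$ is UAF-preserving.
A module functor out of $H(g)=\cC$ is determined by its value at $1$, so $H$ is an equivalence on each hom category $\fX(g\to b)$.
\end{construction}

\begin{lem}\label{lem:Weights}
Two spherical weights for the same UAF are proportional on each component.
\end{lem}
\begin{proof}
If $X=1_pX1_q\neq0$, then $\coev_X^\dag\coev_X=\alpha p$ and $\ev_X\ev_X^\dag=\beta q$ with $\alpha,\beta>0$.
Every spherical weight satisfies $\alpha\Psi(p)=\beta\Psi(q)$.
\end{proof}

\begin{prop}\label{prop:Mod}
The functionals $\Psi_\cM(\eta):=\sum_{m\in\Irr(\cM)}d_m\Tr(\eta_m)$ make $\Mod^\dag(\cC)$ a 3-Hilbert space generated by $\cC$.
\end{prop}
\begin{proof}
We check the axioms in turn.

\step1 \emph{Finiteness.}
Let $m$ be the direct sum of the simples of $\cM$, and let $L:=-\rhd m\colon\cC\to\cM$.
Every map from $m$ factors through a component of $\ev_L$, so these components are epimorphisms, and $1_\cM$ is a summand of $L^\vee L$.
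Thus $\cC$ generates.
Each $K\colon\cM\to\cN$ is a summand of $L^\vee(LK)$, with $LK$ in $\Hom(\cC\to\cN)\simeq\cN$, so the hom categories are finite semisimple.

\step2 \emph{Sphericality.}
Let $f\in\End(K)$.
For simple $m\in\cM$ and $n\in\cN$, let $\phi$ run over an orthonormal basis of $\cN(Km\to n)$.
The mates $\phi'\colon m\to K^\vee n$ are also orthonormal, so $\id_{Km}=\sum_{n,\phi}d_n\phi^\dag\phi$ and $\id_{K^\vee n}=\sum_{m,\phi}d_m\phi'\phi'^\dag$.
By unitarity of the adjunction, the left side of \eqref{eq:Spherical} is $\sum_md_m\Tr(f_m)$.
The right side is $\sum_nd_n\Tr(\ev_nf_{K^\vee n}\ev_n^\dag)$, where $\ev_n$ is the counit.
Inserting the two resolutions of the identity, both become $\sum_{m,n,\phi}d_md_n\Tr(\phi f_m\phi^\dag)$.

\step3 \emph{Completeness.}
Direct sums of module categories are Hilbert direct sums.
Let $(A,\mu,\iota)$ be an $\Hs$-monad on $\cM$.
An $A$-module map $f\colon Am\to Am'$ between free modules is $\mu_{m'}A(\phi)$ for $\phi:=f\iota_m$.
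Its adjoint $A(\phi^\dag)\mu_{m'}^\dag$ is again a module map, since $\mu^\dag$ is.
So the orthogonal summands of free $A$-modules form a finite semisimple unitary $\cC$-module category $\cN$.

For an endomorphism $f$ of $Am$ in $\cN$, put $\Tr^\cN(f):=\Tr^\cM(\iota_m^\dag f\iota_m)$.
The self-duality of $A$ is standard, hence a unitary adjunction.
So for $f\colon Am\to Am'$ as above,
\[
\Tr^\cN(ff^\dag)=\|A(\phi^\dag)(\mu^\dag\iota)_{m'}\|^2=\|\phi^\dag\|^2=\|\phi\|^2=\Tr^\cN(f^\dag f).
\]
By polarization, $\Tr^\cN$ is a faithful positive trace.
It is a module trace because $\Tr^\cM$ is one and $\iota$ is a module transformation.
The last equality displayed says that the free functor $K\colon\cM\to\cN$ has the forgetful functor as its unitary adjoint.
Thus $KK^\vee=A$.
On free modules $\ev_K\ev_K^\dag=\mu\mu^\dag$ is invertible, so $K$ splits $A$.
\end{proof}

Construction \ref{con:H} for $\fX=\rmB\cC$ gives a fully faithful UAF-preserving inclusion $\rmB\cC\to\Mod^\dag(\cC)$, which is bijective on components.
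By Lemma \ref{lem:Weights}, there is a unique rescaling of $\Psi$ on each component for which this inclusion preserves weights.
This is the normalization of \cite{CFHPS24}, and we adopt it from now on.

\subsection{Every 3-Hilbert space is a 2-category of modules}

An \emph{isometric equivalence} of 3-Hilbert spaces is a weight-preserving $\dag$-equivalence such that every object of the target is joined to an object in the image by a 1-morphism with unitary $\ev$ and $\coev$.
Every 3-Hilbert space is generated by a single object, namely the Hilbert direct sum of a generating set.

\begin{prop}\label{prop:Classification}
If $g$ generates a 3-Hilbert space $\fX$ and $\cC=\fX(g\to g)$, then $H\colon\fX\to\Mod^\dag(\cC)$ is an isometric equivalence.
\end{prop}
\begin{proof}
Given $a$, choose $V\colon g\to a$ with $1_a$ a summand of $V^\vee V$.
Every 1-morphism $a\to b$ is then a summand of some $V^\vee Z$ with $Z\colon g\to b$.
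By the adjunction $\Hom(V^\vee Z\to X)\cong\Hom(Z\to VX)$, the functor $H$ is fully faithful on $\fX(a\to b)$, because it is so on $\fX(g\to b)$.
Every $K\colon H(a)\to H(b)$ is a summand of $H(V^\vee)H(V)K\cong H(V^\vee Z)$ for some $Z$.
So $H$ is an equivalence on hom categories.
It preserves the weight at $g$ by our normalization, and hence everywhere by Lemma \ref{lem:Weights}.

Given $\cM\in\Mod^\dag(\cC)$, take $L=-\rhd m$ as in the proof of Proposition \ref{prop:Mod}.
The $\Hs$-monad $LL^\vee$ on $H(g)$ is unitarily isomorphic to $H(A)$ for an $\Hs$-monad $A$ on $g$.
Let $U\colon g\to b$ split $A$.
The unitary adjunctions for $L$ and $H(U)$ give unitaries
\[
\cM(c\rhd m\to c'\rhd m)\cong\cC(c\to c'A)\cong\Hom(cU\to c'U)\qquad\qquad\forall\,c,c'\in\cC.
\]
They respect the $\cC$-action, identities, and composition, all of which are computed in the middle term from the algebra $A$.
Inner products and composition determine the dagger and the trace, so these are preserved too.
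The objects $c\rhd m$ generate $\cM$ under summands, and the $cU$ generate $H(b)$ since $1_b$ is a summand of $U^\vee U$.
So $c\rhd m\mapsto cU$ extends to a trace-preserving unitary module equivalence $\cM\to H(b)$.
Its inverse is its unitary adjoint, with unitary $\ev$ and $\coev$.
\end{proof}

\subsection{Comparison of 3-categories}

Write $\Mod(\cC)$ for the 2-category of all finite semisimple left module categories over a multifusion category $\cC$.

\begin{facts}
We quote two results, neither of which involves unitarity.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V:Semisimple}
$\Mod(\cC)$ is a finite semisimple 2-category \cite[Thm.~1.4.8]{DR18}.
\item\label{V:Restrict}
For multifusion categories $\cC,\cD$, restriction along $\rmB\cC\to\Mod(\cC)$ is an equivalence $\Fun(\Mod(\cC)\to\Mod(\cD))\to\Fun(\rmB\cC\to\Mod(\cD))$ \cite[\S2.1 and Thm.~2.2.2]{Dec22}.
\end{enumerate}
\end{facts}

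Let $\cC^{\mathrm{mp}}$ denote the monoidal opposite of $\cC$.
By definition, $\Mod^\dag(\cC)=\Fun^{\dag,\vee}(\rmB\cC^{\mathrm{mp}}\to2\Hilb)$.
The forgetful 2-functor $2\Hilb\to2\Vect$ is an equivalence, as every linear functor is isomorphic to a $\dag$-functor.
So Theorem \ref{thm:A} shows that forgetting gives an equivalence
\begin{equation}\label{eq:ModForget}
\Mod^\dag(\cC)\simeq\Mod(\cC).
\end{equation}
This recovers the unitarizability of module categories \cite{CGGH23,GYZ24}.

\begin{proof}[Proof of Corollary \ref{cor:B}]
By Proposition \ref{prop:Classification}, \eqref{eq:ModForget}, and \ref{V:Semisimple}, the underlying 2-category of a 3-Hilbert space lies in $3\Vect$.
Full faithfulness is Theorem \ref{thm:A}.
\end{proof}

The objects of $\HmFC$ are the $\Hs$-multifusion categories.
With our left module conventions, $\HmFC(\cC\to\cD)$ consists of the unitary $\cD$-$\cC$ bimodule categories with bimodule traces, unitary bimodule functors, and bimodule transformations.
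That is,
\[
\HmFC(\cC\to\cD)=\Fun^{\dag,\vee}(\rmB\cC\to\Mod^\dag(\cD)).
\]
Composition is the relative Deligne product, for which we use the model $\cM\boxtimes_\cC\cN=\Hom(\cM^{\op}\to\cN)$, a hom category of $\Mod^\dag(\cC)$ with its trace $\Tr$.
The 3-functor $\Mod^\dag=\HmFC(\Hilb\to-)$ sends $\cM$ to $\cM\boxtimes_\cC-$.
This is a representable 2-functor, so it is UAF-preserving by Construction \ref{con:H}.
Bending the other outermost strand shows likewise that $\Mod^\dag$ sends the unitary adjoint of a bimodule functor to the componentwise unitary adjoint.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The inclusions $\rmB\cC\to\Mod^\dag(\cC)$ were treated after Proposition \ref{prop:Mod}, and isometric essential surjectivity is Proposition \ref{prop:Classification}.
Consider the commuting square
\[
\begin{tikzcd}[column sep=4em]
\Fun^{\dag,\vee}(\Mod^\dag(\cC)\to\Mod^\dag(\cD))\arrow[r,"\text{restrict}"]\arrow[d,"\text{forget}"']
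&
\HmFC(\cC\to\cD)\arrow[d,"\text{forget}"]
\\
\Fun(\Mod^\dag(\cC)\to\Mod^\dag(\cD))\arrow[r,"\text{restrict}"]
&
\Fun(\rmB\cC\to\Mod^\dag(\cD)).
\end{tikzcd}
\]
The vertical arrows are equivalences by Theorem \ref{thm:A}, and the bottom arrow is one by \eqref{eq:ModForget} and \ref{V:Restrict}.
So the top arrow is an equivalence.
Since $\cM\boxtimes_\cC\cC\simeq\cM$ naturally in $\cM$, the $\dag$-2-functor $\cM\mapsto\cM\boxtimes_\cC-$ is its inverse.
By polar decomposition, it is a unitary equivalence.
\end{proof}

\end{document}
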